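\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ve}{\varepsilon}
\newcommand{\set}{\mathrm{set}}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the $L^\infty$ Rashevskii-Chow Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feleqi, Gupta and Rampazzo have extended the Rashevskii-Chow theorem, with its H\"older estimate for the minimum time, to vector fields whose iterated Lie brackets are only bounded and measurable. Their proof combines an asymptotic formula for set-valued brackets with the theory of generalized differential quotients. We give a short, self-contained proof that assumes neither. The vector fields are mollified, the velocity of a commutator of flows is located by one induction, and the target is reached by Brouwer's theorem. The mollification is removed only at the end. The argument covers brackets of every length and shape, as well as continuous vector fields whose integral curves are not unique.
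\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}
\subsection{Problem Statement}
Continuous vector fields $\ff=(f_1,\dots,f_\nu)$ on an $n$-dimensional manifold $\mM$ give rise to the driftless control system
\begin{equation}\label{system}
\dot x=\sum_{i=1}^\nu u_if_i(x).
\end{equation}
We allow only piecewise constant controls with values in $\{\pm\mathbf e_1,\dots,\pm\mathbf e_\nu\}$. A \emph{trajectory} therefore consists of finitely many \emph{arcs}, each an integral curve of one of the fields $\pm f_i$. Given $x_*\in\mM$, let $\mathsf{Reach}(t,x_*)$ be the set of endpoints of the trajectories that start at $x_*$ and have duration at most $t$. The \emph{minimum-time function} is
\[
T(x):=\inf\{t\ge0\;:\;x\in\mathsf{Reach}(t,x_*)\}.
\]
The system is \emph{small-time locally controllable} (STLC) from $x_*$ when $x_*$ is interior to $\mathsf{Reach}(t,x_*)$ for all $t>0$. These definitions do not require integral curves to be unique.

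For smooth fields, the theorem of Rashevskii and Chow \cite{Ras,Chow} gives STLC whenever the iterated Lie brackets span $T_{x_*}\mM$. If brackets of length at most $r$ suffice, then $T(x)\le C\,d(x,x_*)^{1/r}$ near $x_*$, where $d$ is a Riemannian distance. Versions in which the brackets are merely continuous can be found in \cite{BBP,FR15}. To treat Lipschitz fields, Rampazzo and Sussmann \cite{RS01} introduced a set-valued bracket of length $2$ and proved the corresponding theorem. They also showed that iterating their construction gives sets that are too small to describe commutators of flows \cite[Section~7]{RS07}. A suitable set-valued bracket $B_\set(\ff)$, for a formal bracket $B$ of any length, was found by Feleqi and Rampazzo \cite{FR17}. We recall it in Section~\ref{s-brackets}, together with the regularity it requires. With this notion, Feleqi, Gupta and Rampazzo obtained the following result.

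\begin{theorem}[$L^\infty$ Rashevskii-Chow theorem {\cite[Theorems~1.5, 4.6 and 4.12]{FGR}}]\label{t-FGR}
Let $B_1,\dots,B_\ell$ be formal brackets, and let $r$ be the largest of their lengths. Suppose that $\ff$ is $B_j$-regular for each $j$, and that
\begin{equation}\label{rank}
\operatorname{span}\{v_1,\dots,v_\ell\}=T_{x_*}\mM\quad\text{whenever}\quad v_j\in(B_j)_\set(\ff)(x_*),\quad j=1,\dots,\ell.
\end{equation}
Then \eqref{system} is STLC from $x_*$, and there is $C>0$ such that $T(x)\le C\,d(x,x_*)^{1/r}$ for all $x$ near $x_*$.
\end{theorem}

Applications to degenerate eikonal equations are given in \cite{BFS}. For Sobolev fields there is a result of a different kind, in which points are reached only in an almost everywhere sense \cite{KST}.

The proof in \cite{FGR} has two parts. The first is the asymptotic formula of \cite[Theorem~3.7]{FR17}, which is quoted there and relates $B_\set(\ff)$ to a commutator of flows. The second turns this formula into controllability through Sussmann's generalized differential quotients \cite{Su08}. It uses an approximate selection theorem, a chain rule and an open mapping theorem for set-valued maps, as well as a separate result of \cite{RS01} on multi-valued flows. This leads to two questions:
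\begin{enumerate}[{\bf (Q1)}]
\item \emph{Is there a short path from the definition of $B_\set(\ff)$ to the behavior of the flows?}
\item \emph{Can controllability be deduced without a calculus of set-valued maps?}
\end{enumerate}

To answer {\bf (Q1)}, we mollify the fields and fix all but one of the time parameters of the commutator at a small value $s$. The velocity with respect to the remaining parameter obeys a one-line recursion made of three operations: a Lie bracket, a pull-back and an average. We attach to the sub-brackets of $B$ convex sets of jets which are respected, in the limit, by these operations. An induction then gives the only estimate we need (Theorem~\ref{t-velocity}).

To answer {\bf (Q2)}, we solve the control problem \emph{before} removing the mollification. For the mollified fields, the endpoint map is the starting point plus a continuous matrix of rank $n$ applied to the free parameters, so Brouwer's theorem applies directly. The resulting trajectories have a bounded number of arcs, and hence their limits are trajectories of \eqref{system}. Multi-valued flows never appear. Beyond calculus, we use only Gronwall's inequality and the theorems of Rademacher, Brouwer and Arzel\`a-Ascoli.

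\subsection{Relation to Earlier Proofs}
The contribution of this paper is the shorter route to Theorem~\ref{t-FGR}, and several of its ingredients are borrowed. The identity in Lemma~\ref{l-commutator} is due to \cite{RS01} for two flows. In general, it is the recursive step behind the integrating brackets of \cite{FR15}. The plan of combining an exact identity with regularization belongs to \cite{RS01,RS07,FR15,FR17}; see also \cite{MM}. Inequality \eqref{friedrichs} is an elementary commutator estimate of Friedrichs type \cite{Fr}. Solving smooth approximate problems with uniform bounds is the principle behind Warga's derivate containers (see \cite{Su02}). Our fixed-point map is a rescaled, single-valued form of the one in \cite[Appendix~A]{FGR}. Whatever we use from these works is proved below.

\section{Set-Valued Iterated Lie Brackets and Their Jets}\label{s-brackets}
Theorem~\ref{t-FGR} is local, so we work in a single chart, with $x_*=0\in\rr^n$. After multiplication by a smooth cut-off function equal to $1$ near $0$, the fields $f_i$ are defined on $\rr^n$ and have compact support. This affects neither their regularity nor their brackets at $0$. Our sign convention is $[U,V]:=DV\cdot U-DU\cdot V$.

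\subsection{Formal Brackets and Regularity}
A \emph{formal bracket} is either one of the letters $X_1,\dots,X_\nu$, or a word $[P,Q]$ whose two \emph{factors} $P$ and $Q$ are formal brackets. The \emph{length} $|B|$ of a formal bracket $B$ counts the occurrences of letters in it. Its \emph{sub-brackets} and their \emph{depths} are defined recursively: $B$ is a sub-bracket of depth $0$, and the factors of a sub-bracket of depth $k$ are sub-brackets of depth $k+1$. Letters may be repeated, and sub-brackets in different positions are regarded as distinct. Substituting $f_i$ for $X_i$ in a sub-bracket $S$ gives the iterated Lie bracket $S(\ff)$, wherever it exists.

\begin{definition}
A sub-bracket of $B$ is \emph{basic} if it has length $2$, or if it is a letter which is not a factor of a sub-bracket of length $2$. A \emph{block} of $B$ is a sub-bracket which is basic or has length at least $3$.
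\end{definition}

Each occurrence of a letter lies in exactly one basic sub-bracket. Moreover, $B$ is a block, and both factors of a non-basic block are blocks.

\begin{definition}
The tuple $\ff$ of continuous fields is \emph{$B$-regular} if, whenever $X_i$ occurs in $B$ at depth $k\ge1$, the field $f_i$ is of class $C^{k-1,1}$, that is, of class $C^{k-1}$ with locally Lipschitz derivatives of order $k-1$.
\end{definition}

In \cite{FGR} this condition is written $\ff\in C^{B-1,1}$ if $|B|>1$, and $\ff\in C^B$ if $|B|=1$. For instance, the basic sub-brackets of $B=[[X_1,X_2],X_3]$ are $[X_1,X_2]$ and $X_3$, and $B$-regularity means that $f_1,f_2\in C^{1,1}$ and $f_3\in C^{0,1}$.

\subsection{Set-Valued Brackets}
In the rest of this section and in Section~\ref{s-flows}, $B$ is fixed and $\ff$ is $B$-regular. Let $S_1,\dots,S_q$ be the basic sub-brackets of $B$. Given a block $S$ and $\hh=(h_1,\dots,h_q)\in(\rr^n)^q$, we obtain $S(\ff^\hh)$ from $S(\ff)$ by replacing each occurrence of a field $f_i$ by $f_i(\cdot+h_p)$, where $S_p$ is the basic sub-bracket containing that occurrence. Thus each basic sub-bracket is translated by its own vector.

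\begin{definition}[Set-valued bracket \cite{RS01,FR17,FGR}]\label{d-set}
The set $B_\set(\ff)(x)$ is the convex hull of all limits of $B(\ff^\hh)(x)$ along sequences $\hh\to0$ such that each $S_p(\ff)$ is $k_p$ times differentiable at $x+h_p$, where $k_p$ is the depth of $S_p$.
\end{definition}

If $|B|=2$, the requirement is that both fields be differentiable at $x+h_1$. If $B=X_i$, then $B_\set(\ff)(x)=\{f_i(x)\}$.

\subsection{Convex Sets of Jets}
For a vector field $V$, we write $\jet^kV(x):=(\partial^\alpha V(x))_{|\alpha|\le k}$. By the Leibniz rule,
\begin{equation}\label{leibniz}
\jet^k[U,V](x)=\beta_k\big(\jet^{k+1}U(x),\jet^{k+1}V(x)\big)
\end{equation}
whenever $U$ and $V$ are $k+1$ times differentiable at $x$. Here $\beta_k$ is a fixed bilinear map, in which a derivative of order $k+1$ is always multiplied by an undifferentiated component.

Let $E\subset\rr^n$ be the set of points at which $f_i$ is $k$ times differentiable whenever $X_i$ occurs in $B$ at depth $k\geq 1$. By Rademacher's theorem, $E$ has full measure. For a block $S$ of depth $k$, let $L_S$ be the set of all limits of
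\[
\jet^kS(\ff^\hh)(0)\quad\text{along sequences $\hh\to0$ in $E^q$},
\]
and let $K_S$ be the convex hull of $L_S$.

\begin{lemma}\label{l-sets}
The sets $K_S$ are non-empty, compact and convex, and $K_B\subset B_\set(\ff)(0)$. If $S=[P,Q]$ is a non-basic block of depth $k$, then
\begin{equation}\label{inclusion}
\beta_k(K_P\times K_Q)\subset K_S.
\end{equation}
\end{lemma}

\begin{proof}
In $\jet^kS(\ff^\hh)(0)$, no field is differentiated more often than the depth of its occurrence in $B$. These jets therefore exist and are uniformly bounded for $\hh\in E^q$, so $L_S$ and $K_S$ are non-empty and compact. Sequences in $E^q$ are allowed in Definition~\ref{d-set}, whence $K_B\subset B_\set(\ff)(0)$.

Let $v\in L_P$ and $w\in L_Q$. The fields $P(\ff^\hh)$ and $Q(\ff^\hh)$ depend on disjoint sets of components of $\hh$, so a single sequence $\hh\to0$ produces both $v$ and $w$. By \eqref{leibniz}, $\beta_k(v,w)\in L_S$. Since $\beta_k$ is bilinear, taking convex combinations gives \eqref{inclusion}.
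\end{proof}

\section{Multi-Flows and an Estimate for Their Velocities}\label{s-flows}
\subsection{Two Facts about Smooth Flows}
The \emph{pull-back} of a field $V$ by a diffeomorphism $\phi$ is $\phi^*V:=(D\phi)^{-1}\cdot(V\circ\phi)$. It satisfies $(\phi\circ\psi)^*=\psi^*\phi^*$. By an \emph{isotopy} we mean a smooth family $(\Phi_t)_{t\in[-1,1]}$ of diffeomorphisms of $\rr^n$ with $\Phi_0=\mathrm{id}$. Its \emph{velocity} is the field $U_t$ defined by $\partial_t\Phi_t=U_t\circ\Phi_t$.

\begin{lemma}[cf.\ \cite{RS01,FR15}]\label{l-commutator}
If the isotopies $\Phi_t$ and $\Psi_t$ have velocities $U_t$ and $V_t$, then the isotopy $\Theta_t:=\Psi_t^{-1}\circ\Phi_1^{-1}\circ\Psi_t\circ\Phi_1$ has velocity
\[
\int_0^1(\Phi_\tau\circ\Psi_t)^*[U_\tau,V_t]\,d\tau .
\]
\end{lemma}

\begin{proof}
Call this velocity $Y_t$. The isotopy $\Psi_t\circ\Theta_t=\Phi_1^{-1}\circ\Psi_t\circ\Phi_1$ has velocity $\Phi_1^*V_t$. Differentiating its left-hand side gives $V_t\circ\Psi_t+D\Psi_t\cdot Y_t=(\Phi_1^*V_t)\circ\Psi_t$, that is,
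\[
Y_t=\Psi_t^*(\Phi_1^*V_t-V_t).
\]
From $\partial_\tau D\Phi_\tau=(DU_\tau\circ\Phi_\tau)\cdot D\Phi_\tau$ we get $\partial_\tau(\Phi_\tau^*V_t)=\Phi_\tau^*[U_\tau,V_t]$. It remains to integrate over $\tau\in[0,1]$.
\end{proof}

The second fact is a routine consequence of Gronwall's inequality, proved in Appendix~\ref{a-pullback}. As usual, $e^{ag}$ is the flow of $g$ at time $a$.

\begin{lemma}\label{l-pullback}
Let $g_1,\dots,g_N$ be smooth fields with $\|g_p\|_{C^{k+1}(\rr^n)}\le M$, and let $\phi=e^{a_Ng_N}\circ\dots\circ e^{a_1g_1}$, where $|a_p|\le s\le1$. There is $C=C(n,k,M,N)$ such that, for every smooth field $Z$ and every $x$,
\[
|\phi(x)-x|\le Cs,\qquad\big|\jet^k(\phi^*Z)(x)-(\jet^kZ)(\phi(x))\big|\le Cs\,\big|(\jet^kZ)(\phi(x))\big|.
\]
\end{lemma}

\subsection{Set-Valued Lie Brackets as Limits of Velocities}
For a bounded measurable map $a$ on $\rr^n$, set $a^\ve:=\rho_\ve*a$, where $\rho_\ve$ is a smooth probability density supported in $\{|x|\le\ve\}$. Let $\ff^\ve:=(f_1^\ve,\dots,f_\nu^\ve)$.

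\begin{definition}[Mollified multi-flows]\label{d-flows}
For $0<\ve\le s\le1$, define isotopies $\Phi^S_t$ and smooth fields $W^S_t$ by recursion on the formal bracket $S$:
\begin{align}
\Phi_t^{X_i}&:=e^{tsf_i^\ve},&\Phi_t^{[P,Q]}&:=(\Phi^Q_t)^{-1}\circ(\Phi^P_1)^{-1}\circ\Phi^Q_t\circ\Phi^P_1,\notag\\
W_t^{X_i}&:=f_i^\ve,&W_t^{[P,Q]}&:=\int_0^1(\Phi^P_\tau\circ\Phi^Q_t)^*[W^P_\tau,W^Q_t]\,d\tau.\label{recursion}
\end{align}
\end{definition}

The dependence on $s$ and $\ve$ is not shown. By Lemma~\ref{l-commutator} and induction,
\begin{equation}\label{velocity}
\partial_t\Phi^S_t=s^{|S|}\,W^S_t\circ\Phi^S_t.
\end{equation}
Put $N(X_i):=1$ and $N([P,Q]):=2N(P)+2N(Q)$. Then $\Phi^S_t$ is a composition of $N(S)$ flows $e^{af_i^\ve}$, where $|a|\le s$ and $X_i$ occurs in $S$. The sequence of indices $i$ depends only on $S$.

Let $F$ be a function of $x$ which may also depend on $s$, on $\ve\in(0,s]$ and on $t,\tau\in[-1,1]$. We write
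\[
F\rightsquigarrow K\quad\text{if}\quad\dist(F(x),K)\to0\ \text{ as $(s,x)\to(0,0)$, uniformly in $\ve,t,\tau$}.
\]
We shall use repeatedly that an average of points within distance $\delta$ of a compact convex set is again within distance $\delta$ of that set.

\begin{theorem}[Velocity estimate]\label{t-velocity}
If $S$ is a block of $B$ of depth $k$, then $\jet^kW^S_t\rightsquigarrow K_S$. In particular, $W^B_t\rightsquigarrow K_B$.
\end{theorem}

\begin{proof}
\emph{Step 1: mollification.} We first show that
\begin{equation}\label{basic}
\jet^kS(\ff^\ve)\rightsquigarrow K_S\quad\text{if $S$ is basic}.
\end{equation}
Here only one translation is involved, so $L_S$ is the set of limit points of the bounded function $\jet^kS(\ff)(z)$ as $z\to0$ in $E$. The distance from this function to $K_S$ therefore tends to $0$ as $z\to0$ in $E$, and averaging gives $(\jet^kS(\ff))^\ve\rightsquigarrow K_S$.

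If $S$ is a letter, this is \eqref{basic}, because mollification commutes with differentiation. If $|S|=2$, both fields in $S$ are of class $C^{k,1}$. By \eqref{leibniz}, each entry of $\jet^kS(\ff)$ is a linear combination of products $ab$ with $a$ Lipschitz and $b$ bounded. The same entry of $\jet^kS(\ff^\ve)$ is the same combination of the products $a^\ve b^\ve$. Now \eqref{basic} follows from
\begin{equation}\label{friedrichs}
\big|a^\ve(x)b^\ve(x)-(ab)^\ve(x)\big|=\Big|\int\rho_\ve(x-z)\big(a^\ve(x)-a(z)\big)b(z)\,dz\Big|\le2\ve\operatorname{Lip}(a)\|b\|_\infty .
\end{equation}

\emph{Step 2: the bracket.} We prove the theorem by induction on $|S|$. For a letter it is \eqref{basic}. Let $S=[P,Q]$ and $Z:=[W^P_\tau,W^Q_t]$. We claim that
\begin{equation}\label{bracket}
\jet^kZ\rightsquigarrow K_S.
\end{equation}
If $S$ is basic, then $Z=S(\ff^\ve)$, and this is \eqref{basic} again. Otherwise $P$ and $Q$ are blocks of depth $k+1$, so $\jet^{k+1}W^P_\tau\rightsquigarrow K_P$ and $\jet^{k+1}W^Q_t\rightsquigarrow K_Q$ by induction. As $\beta_k$ is uniformly continuous on bounded sets, \eqref{bracket} follows from \eqref{leibniz} and \eqref{inclusion}.

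\emph{Step 3: the pull-back and the average.} Every letter $X_i$ of $S=[P,Q]$ has depth at least $k+1$. Hence $f_i\in C^{k,1}$, and $\|f_i^\ve\|_{C^{k+1}}$ is bounded independently of $\ve$. Lemma~\ref{l-pullback} thus applies to $\phi:=\Phi^P_\tau\circ\Phi^Q_t$, with a constant independent of all the parameters. Its first inequality and \eqref{bracket} give $(\jet^kZ)\circ\phi\rightsquigarrow K_S$. Since $K_S$ is bounded, its second inequality gives $\jet^k(\phi^*Z)\rightsquigarrow K_S$. By \eqref{recursion}, averaging over $\tau\in[0,1]$ yields $\jet^kW^S_t\rightsquigarrow K_S$.
\end{proof}

\section{The Main Result}\label{s-main}
\subsection{A Two-Point Version of the $L^\infty$ Rashevskii-Chow Theorem}
It takes no extra work to let the starting point vary and to count the arcs.

\begin{theorem}\label{t-main}
Assume the hypotheses of Theorem~\ref{t-FGR}, and let $N:=N(B_1)+\dots+N(B_\ell)$. There are a neighborhood $\mathcal O$ of $x_*$ and a constant $C>0$ such that any $x\in\mathcal O$ can be joined to any $y\in\mathcal O$ by a trajectory of \eqref{system} with at most $N$ arcs and of duration at most $C\,d(x,y)^{1/r}$.
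\end{theorem}

\begin{example}
Let $\psi\in C^{1,1}(\rr)$ satisfy $\psi(0)=\psi'(0)=0$ and $1\le\psi''\le2$ almost everywhere. On $\rr^3$, take
\[
f_1=\partial_{x_1},\qquad f_2=\psi(x_1)\,\partial_{x_2},\qquad f_3=\sqrt{|x_1|}\,\partial_{x_1}+\partial_{x_3}.
\]
The field $f_3$ has many integral curves through $0$. Since $[f_1,[f_1,f_2]]_\set(0)\subset\{\lambda\,\partial_{x_2}:1\le\lambda\le2\}$, condition \eqref{rank} holds at $0$ for the brackets $X_1$, $X_3$ and $[X_1,[X_1,X_2]]$. Hence $12$ arcs suffice to join points $x,y$ near $0$ in time at most $C|x-y|^{1/3}$. The exponent is sharp, because $|x_2(t)|\le t^3/3$ for $t\le1$ along every trajectory starting at $0$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{t-main}]
We use the chart of Section~\ref{s-brackets}, in which $d$ is locally comparable with the Euclidean distance. Let $M$ be a bound for all the $|f_i|$, and hence for all the $|f_i^\ve|$.

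\emph{Step 1: the endpoint map.} For $0<\ve\le s\le1$ and $\bt=(t_1,\dots,t_\ell)\in[-1,1]^\ell$, set $z_0:=x$ and $z_j:=\Phi^{B_j}_{t_j}(z_{j-1})$ for $j=1,\dots,\ell$. Integrating \eqref{velocity} and summing over $j$, we find
\begin{equation}\label{endpoint}
z_\ell-x=\sum_{j=1}^\ell s^{|B_j|}\,t_j\,w_j(\bt),\qquad w_j(\bt):=\int_0^1W^{B_j}_{\theta t_j}\big(\Phi^{B_j}_{\theta t_j}(z_{j-1})\big)\,d\theta .
\end{equation}
The $n\times\ell$ matrix $A(\bt)$ with columns $w_j(\bt)$ is continuous in $\bt$.

Regard $K:=K_{B_1}\times\dots\times K_{B_\ell}$ as a set of $n\times\ell$ matrices. By Lemma~\ref{l-sets} and \eqref{rank}, it is compact and all its elements have rank $n$. So $K$ has a neighborhood $\mathcal U$ on which the right inverse $A^\#:=A^{\mathsf T}(AA^{\mathsf T})^{-1}$ exists, is continuous, and has operator norm at most some $\kappa>0$.

In \eqref{endpoint}, the fields $W^{B_j}$ are evaluated within distance $NMs$ of $x$. By Theorem~\ref{t-velocity} and the convexity of the sets $K_{B_j}$, there is $s_0\in(0,1]$ such that
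\[
A(\bt)\in\mathcal U\quad\text{whenever}\quad|x|\le s_0,\quad0<\ve\le s\le s_0,\quad\bt\in[-1,1]^\ell .
\]
We decrease $s_0$ so that the cut-off function equals $1$ on the closed ball of radius $(1+NM)s_0$ about $0$.

\emph{Step 2: reaching $y$ with the mollified fields.} Let $\mathcal O$ be the open ball about $0$ of radius $\min\{s_0,s_0^r/(2\kappa)\}$, and let $x,y\in\mathcal O$. We may assume that $x\ne y$. Choose
\[
s:=(\kappa|y-x|)^{1/r}\in(0,s_0].
\]
For each $\ve\in(0,s]$, define a continuous map $G\colon[-1,1]^\ell\to\rr^\ell$ by
\[
G_j(\bt):=s^{-|B_j|}\big(A(\bt)^\#(y-x)\big)_j,\qquad j=1,\dots,\ell.
\]
Since $|G_j(\bt)|\le s^{r-|B_j|}\le1$, this map sends the cube into itself. By Brouwer's theorem it has a fixed point $\bt$. At that point, \eqref{endpoint} becomes $z_\ell-x=A(\bt)A(\bt)^\#(y-x)=y-x$, so $z_\ell=y$.

\emph{Step 3: removing the mollification.} Keep $x$, $y$ and $s$ fixed. For each $\ve\in(0,s]$, Step~2 provides a continuous curve $\gamma_\ve\colon[0,N]\to\rr^n$ from $x$ to $y$ such that
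\[
\dot\gamma_\ve=a_{p,\ve}\,f^\ve_{i_p}(\gamma_\ve)\quad\text{on }(p-1,p),\qquad|a_{p,\ve}|\le s,\qquad p=1,\dots,N,
\]
with indices $i_p$ independent of $\ve$. These curves are $Ms$-Lipschitz. By the Arzel\`a-Ascoli theorem, along some sequence $\ve\to0$ we have $\gamma_\ve\to\gamma$ uniformly and $a_{p,\ve}\to a_p$ for every $p$. As $f_i^\ve\to f_i$ uniformly, we can pass to the limit in the integral form of the equations. Thus $\gamma$ joins $x$ to $y$, and $\dot\gamma=a_pf_{i_p}(\gamma)$ on $(p-1,p)$.

Discard the pieces with $a_p=0$, and reparametrize each remaining piece as an integral curve of $\operatorname{sign}(a_p)f_{i_p}$ of duration $|a_p|$. The resulting curve stays where the cut-off function equals $1$, so it is a trajectory of the original system. It has at most $N$ arcs, and its duration is at most $Ns=N\kappa^{1/r}|y-x|^{1/r}$.
\end{proof}

\subsection{The Deterministic and Non-Deterministic Versions}
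It remains to fix the starting point.

\begin{proof}[Proof of Theorem~\ref{t-FGR}]
Apply Theorem~\ref{t-main} with $x=x_*$. It gives $T(y)\le C\,d(y,x_*)^{1/r}$ for all $y\in\mathcal O$. It also shows that, for every $t>0$, the set $\mathsf{Reach}(t,x_*)$ contains the neighborhood $\{y\in\mathcal O:C\,d(y,x_*)^{1/r}<t\}$ of $x_*$.
\end{proof}

\begin{remark}
Our $\mathsf{Reach}$ and $T$ are the weak reachable set and the weak minimum-time function of \cite{FGR}, so we have proved the non-deterministic version \cite[Theorem~4.12]{FGR}. When solutions of \eqref{system} are unique, the trajectory built above is the solution determined by its control. This gives the deterministic version \cite[Theorems~1.5 and 4.6]{FGR}.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{l-pullback}}\label{a-pullback}
All bounds below depend only on $n,k,M,N$. Write $\phi=\phi_N$, where $\phi_0=\mathrm{id}$ and $\partial_\theta\phi_\theta=a_p\,g_p\circ\phi_\theta$ for $\theta\in(p-1,p)$. Then $|\phi(x)-x|\le NMs$. For $1\le m\le k+1$, differentiation in $x$ gives
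\[
\partial_\theta D^m\phi_\theta=a_p\big((Dg_p\circ\phi_\theta)\cdot D^m\phi_\theta+R_m\big).
\]
Here $R_1=0$, and $R_m$ is a polynomial in the $D^ig_p\circ\phi_\theta$ with $i\le m$ and the $D^i\phi_\theta$ with $1\le i<m$. By Gronwall's inequality and induction on $m$, each $D^m\phi_\theta$ is bounded. The right-hand side is therefore $O(s)$, and so
\[
D^m(\phi-\mathrm{id})=O(s),\qquad1\le m\le k+1.
\]
Since $\phi^{-1}$ has the same form as $\phi$, we also have $(D\phi)^{-1}-I=O(s)$.

The chain rule and the Leibniz rule, applied to $\phi^*Z=(D\phi)^{-1}\cdot(Z\circ\phi)$, give
\[
\jet^k(\phi^*Z)(x)=\Lambda\cdot(\jet^kZ)(\phi(x)).
\]
The entries of the matrix $\Lambda$ are universal polynomials in those of $(D\phi(x))^{-1},D\phi(x),\dots,D^{k+1}\phi(x)$, and $\Lambda=I$ when $\phi=\mathrm{id}$. Hence $\Lambda-I=O(s)$, which is the second inequality.\qed

\end{document}
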